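\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fr{\mathfrak{r}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\spc}{sp}

\begin{document}

\title{On Shilov boundaries and polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dine found six conditions under which the Shilov boundary of a uniform Tate ring is described by the minimal open primes of its ring of power-bounded elements. We give a short proof of this theorem, based on detecting one-point fibres of the specialization map by polynomial equations. When there are finitely many minimal open primes, we show that the description holds if and only if every $f$ with $|f|\neq0$ admits a $g$ with $|fg|=|f||g|=1$. We also show that it ascends along torsion-free integral extensions of normal domains. As a result, the coherence hypothesis in Dine's theorem can be dropped, flatness can be weakened to torsion-freeness, and the strong form of the conclusion holds in all six cases.
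\end{abstract}

\tableofcontents

\section{Introduction}

This note is about reading off the Shilov boundary of a Tate ring from the prime ideals of its reduction.

\subsection{Background}

Let $\cA$ be a uniform Tate ring with topologically nilpotent unit $\varpi$, and let $A=\cA^\circ$. We write $|\cdot|$ for the spectral seminorm, normalized by $|\varpi|=\frac12$, and regard the Berkovich spectrum $\cM(\cA)$ as the set of rank one points of $\Spa(\cA,A)$. A subset $S\subseteq\cM(\cA)$ is a \emph{boundary} if for each $f\in\cA$ some $v\in S$ has $v(f)=|f|$. The \emph{Shilov boundary} is the smallest closed boundary.

Each $v\in\Spa(\cA,A)$ has a centre $\spc(v)=\{a\in A\mid v(a)<1\}$, which is a prime ideal containing $\varpi$. Let $\Min_A(\varpi)$ be the set of primes of $A$ minimal over $\varpi$, and put
\[
\Gamma(\cA)=\{\,v\in\cM(\cA)\mid \spc(v)\in\Min_A(\varpi)\,\}.
\]
Berkovich proved that $\Gamma(\cA)$ is the Shilov boundary when $\cA$ is strictly affinoid (\cite{Berkovich}~Proposition~2.4.4; for the adic formulation see \cite{BH}~Proposition~2.2). Dine turned this statement into a definition.

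\begin{mydef}[\cite{Dine}~Definition~1.8]
The ring $\cA$ \emph{satisfies Berkovich's description} if, for each $\fp\in\Min_A(\varpi)$, the fibre $\spc^{-1}(\fp)\subseteq\Spa(\cA,A)$ is a single point of rank one, and the closure of $\Gamma(\cA)$ is the Shilov boundary. It does so \emph{in the strong sense} if, in addition, $\Gamma(\cA)$ is closed.
\end{mydef}

Call $c\in\cA$ \emph{multiplicative} if $|ch|=|c||h|$ for all $h\in\cA$, and consider the condition
\begin{equation}\tag{$\ast$}
\text{if } |f|\neq0,\text{ then } |f|^n=|c| \text{ for some } n\geq1 \text{ and some multiplicative unit } c\in\cA.
\end{equation}
Our goal is the following theorem, the main result of \cite{Dine}.

\begin{thm}[\cite{Dine}~Theorem~1.11]\label{main}
Let $\cA$ be a uniform Tate ring with topologically nilpotent unit $\varpi$, and let $A=\cA^\circ$. Each of the following conditions implies that $\cA$ satisfies Berkovich's description in the strong sense.
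\begin{enumerate}[(1)]
\item $A$ is integral over a reduced Noetherian subring $R\ni\varpi$ whose total ring of fractions is that of $\cA$.
\item $\cA$ is normal, and $A$ is integral and torsion-free over a Noetherian domain $R\subseteq A$ containing $\varpi$.
\item $(\ast)$ holds and $\Min_A(\varpi)$ has one element.
\item $(\ast)$ holds, $\Min_A(\varpi)$ is finite, and $A$ is coherent.
\item $(\ast)$ holds, $\Min_A(\varpi)$ is finite, and $A$ is a torsion-free integral extension of $\cA'^\circ$. Here $\cA'$ is a normal uniform Tate domain, with topologically nilpotent unit $\varpi$, that satisfies Berkovich's description.
\item $A$ is a flat integral extension of $\cA'^\circ$, where $\cA'$ is as in (5) and $\Min_{\cA'^\circ}(\varpi)$ is finite.
\end{enumerate}
\end{thm}

This is slightly more than is asserted in \cite{Dine}, where $\cA$ is assumed reduced and the strong sense is left open in case (6). We derive all six cases from the next two theorems.

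\subsection{First main theorem: Finitely many minimal primes}

\begin{thm}[Theorem~\ref{finite}]\label{finite intro}
Suppose that $\Min_A(\varpi)$ is finite. Then $\cA$ satisfies Berkovich's description (necessarily in the strong sense) if and only if
\begin{equation}\tag{$\dagger$}
\text{for every } f\in\cA \text{ with } |f|\neq0 \text{ there is } g\in\cA \text{ with } |fg|=|f||g|=1.
\end{equation}
\end{thm}

Condition $(\ast)$ gives $(\dagger)$ with $g=c^{-1}f^{n-1}$. So cases (3), (4) and (5) are a single statement, in which coherence and the ring $\cA'$ play no part. Case (1) reduces to the same statement by the Mori--Nagata theorem.

\subsection{Second main theorem: Integral extensions}

\begin{thm}[Theorem~\ref{integral}]\label{integral intro}
Suppose that $\cA$ is a normal domain. Let $B$ be a torsion-free integral extension of $A$ which is integrally closed in $\cB=B[\varpi^{-1}]$. If $\cA$ satisfies Berkovich's description, then so does $\cB$, and likewise in the strong sense.
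\end{thm}

This gives cases (2) and (6). It also contains \cite{Dine}~Theorem~1.14, in which $B$ is a domain and $\Min_A(\varpi)$ is finite.

\subsection{Main ideas behind the proofs}

The proof in \cite{Dine} studies completed local rings at the weakly associated primes of $\varpi$ and treats the cases by different methods. It uses a theory of star operations for (4), and Serre's condition S1 together with flatness or direct limits for (6) and (2). For Theorem~1.14 it also develops gauges on seminormed monoids.

We use one criterion instead: the fibre $\spc^{-1}(\fp)$ is a single point if and only if every $f\in\cA$ is a root of a polynomial over $A$ that is non-zero modulo $\fp$. For Theorem~\ref{finite intro} we write down a linear such polynomial. For Theorem~\ref{integral intro} a multiple of the minimal polynomial serves.

The individual tools have well-known sources.
\begin{itemize}
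\item The criterion is an adaptation to Tate rings of Seidenberg's $u,u^{-1}$ lemma (\cite{Seidenberg}; \cite{Kaplansky}~Theorem~67) and of the Gilmer--Hoffmann characterization of Pr\"ufer domains \cite{GH}. For ring extensions see \cite{KZ}~Ch.~I, Theorem~5.2, which is applied to a related problem in \cite{Dine}~\S7.
\item The compactness argument of Proposition~\ref{boundaries} appears in \cite{Dine}~\S6 and \cite{Fang}~\S2.2.
\item Isolating one minimal prime by means of high powers of an element goes back to \cite{BGR}~\S7.2.6 and \cite{Berkovich}~Proposition~2.4.4. Fang \cite{Fang} uses this device for uniform Banach algebras with finite Shilov boundary over a field with value group $\mathbb{R}_{>0}$. Besides \cite{Dine}, this is the closest work to Theorem~\ref{finite intro} that we know.
\item Lemma~\ref{minpoly} is a fibrewise form of the classical formula for the spectral seminorm in terms of the minimal polynomial (\cite{BGR}~\S3.8.1; \cite{Guennebaud}~Ch.~II, Proposition~3; \cite{Dine}~\S8).
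\item The use of Mori--Nagata in cases (1) and (2) follows \cite{Dine}.
\end{itemize}
No result of \cite{Dine} enters our proofs.

\subsection{Outline of the paper}

Section~\ref{sec:fibres} establishes the polynomial criterion, and Section~\ref{sec:finite} proves Theorem~\ref{finite intro}. Section~\ref{sec:integral} proves Theorem~\ref{integral intro} and ends with the proof of Theorem~\ref{main}. Section~\ref{sec:complements}, which is not needed for that proof, recovers the remaining theorems stated in the introduction of \cite{Dine}.

\subsection{Notation and terminology}

Rings are commutative, and valuations are written multiplicatively. A ring is \emph{normal} if it is reduced and integrally closed in its total ring of fractions.

A \emph{pair} $(A,\varpi)$ is a ring $A$ with a non-zero-divisor $\varpi$ that is not a unit. It defines the Tate ring $\cA=A[\varpi^{-1}]$, with seminorm $\|f\|=\inf\{2^{-n}\mid n\in\mathbb{Z},\ f\in\varpi^nA\}$ and spectral seminorm $|f|=\lim_n\|f^n\|^{1/n}$. If $A=\cA^\circ$, then $\cA$ is uniform. Conversely, a uniform Tate ring is defined by the pair $(\cA^\circ,\varpi)$. (As in \cite{Dine}, we exclude the case where $\varpi$ is a unit of $\cA^\circ$, in which all the spaces considered are empty.)

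The points of $\Spa(\cA,A)$ are the equivalence classes of valuations $v$ on $\cA$ with $v\leq1$ on $A$ that are continuous. Continuity means that whenever $v(f)\neq0$, we have $v(\varpi^n)<v(f)$ for large $n$. The space $\cM(\cA)$ consists of the real-valued valuations with $v\leq1$ on $A$ and $v(\varpi)=\frac12$, with the topology of pointwise convergence. By \cite{Berkovich}~Theorems~1.2.1 and~1.3.1, it is non-empty, compact and Hausdorff, and
\[
|f|=\max_{v\in\cM(\cA)}v(f)\qquad(f\in\cA).
\]
We often use that a valuation which is $\leq1$ on a ring is $\leq1$ on all elements integral over it. The one deeper result that we quote for Theorem~\ref{main} is the following.

\begin{thm}[Mori--Nagata, \cite{SH}~Theorem~4.10.5]\label{MN}
The integral closure of a reduced Noetherian ring in its total ring of fractions is a finite product of Krull domains.
\end{thm}

Here a Krull domain is an intersection of discrete valuation rings of its fraction field, such that each non-zero element is a unit in all but finitely many of them.

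\section{Fibres of the specialization map}\label{sec:fibres}

In this section we reduce Berkovich's description to two concrete conditions and translate one of them into algebra. We begin with four standard facts.

\begin{lemma}\label{basic}
Let $(A,\varpi)$ be a pair.
\begin{enumerate}[(1)]
\item An element $a\in A$ has $|a|=1$ if and only if $a\notin\fp$ for some $\fp\in\Min_A(\varpi)$.
\item $A=\cA^\circ$ if and only if $A=\{f\in\cA\mid |f|\leq1\}$.
\item Let $S\subseteq\cM(\cA)$ satisfy $A=\{f\in\cA\mid v(f)\leq1\text{ for all }v\in S\}$. Then $A=\cA^\circ$, and $|f|=\sup_{v\in S}v(f)$ for all $f\in\cA$.
\item Every prime $\fp\ni\varpi$ of $A$ is the centre of a point of $\Spa(\cA,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|a|<1$ exactly when some power of $a$ lies in $\varpi A$.

(2) The inclusions $A\subseteq\cA^\circ\subseteq\{|f|\leq1\}$ always hold. Suppose $A=\cA^\circ$ and $|f|\leq1$. Each $\varpi f^n$ is topologically nilpotent, hence lies in $A$. So $f$ is power-bounded.

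(3) The hypothesis gives $\{|f|\leq1\}\subseteq A$, so (2) applies. If $\sup_S v(f)<2^{-m/n}<|f|$ with $m\in\mathbb{Z}$ and $n\geq1$, then $\varpi^{-m}f^n$ lies in $A$ and has spectral seminorm $>1$, which is absurd.

(4) Choose a minimal prime $\fr\subseteq\fp$ of $A$. It does not contain the non-zero-divisor $\varpi$. Let $V$ be a valuation ring of $\Frac(A/\fr)$ dominating $(A/\fr)_\fp$. Then $V/\bigcap_n\varpi^nV$ is a $\varpi$-adically separated valuation ring in which $\varpi\neq0$. Its valuation pulls back to the required point.
\end{proof}

For the rest of the section, $(A,\varpi)$ is a pair with $A=\cA^\circ$.

\begin{prop}\label{boundaries}
Every closed boundary meets $\spc^{-1}(\fp)$ for every $\fp\in\Min_A(\varpi)$. Consequently, $\cA$ satisfies Berkovich's description if and only if
\begin{enumerate}
\item[\textup{(B1)}] $\spc^{-1}(\fp)$ is a single point for each $\fp\in\Min_A(\varpi)$, and
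\item[\textup{(B2)}] $|f|=\sup_{v\in\Gamma(\cA)}v(f)$ for each $f\in\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be a closed boundary. For $s\in A\setminus\fp$ we have $|s|=1$, so the closed set $Z_s=\{v\in Z\mid v(s)=1\}$ is non-empty. Since $Z_s\cap Z_t=Z_{st}$, compactness gives a point $v$ lying in every $Z_s$. Then $\varpi\in\spc(v)\subseteq\fp$, so $\spc(v)=\fp$.

Taking $Z=\cM(\cA)$, we see that each of these fibres contains a rank one point. Under (B1), it follows that every closed boundary contains $\Gamma(\cA)$. Finally, (B2) says that the closure of $\Gamma(\cA)$ is itself a boundary.
\end{proof}

If (B1) holds and $\Min_A(\varpi)$ is finite, then $\Gamma(\cA)$ is finite and hence closed. In that case the two senses of Berkovich's description agree.

The next proposition is the criterion on which the paper rests.

\begin{prop}\label{criterion}
For a prime $\fp\ni\varpi$ of $A$, the following are equivalent:
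\begin{enumerate}[(1)]
\item The fibre $\spc^{-1}(\fp)\subseteq\Spa(\cA,A)$ is a single point.
\item Every $f\in\cA$ is a root of a polynomial in $A[T]\setminus\fp[T]$.
\item For any $f_1,\dots,f_m\in\cA$ there is an $s$ such that $s,sf_1,\dots,sf_m$ all lie in $A$ but do not all lie in $\fp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2): If (2) fails for $f$, there is an $A$-algebra surjection $A[f]\to(A/\fp)[T]$ sending $f$ to $T$. Hence $(\fp,f)$ and $(\fp,f-1)$ are primes of $A[f]$ lying over $\fp$. By Lemma~\ref{basic}(4) for the pair $(A[f],\varpi)$, they are the centres of valuations $v_0,v_1$ on $A[f][\varpi^{-1}]=\cA$. Both belong to $\spc^{-1}(\fp)$, and they differ because $v_0(f)<1=v_1(f)$.

(2)$\Rightarrow$(3): First take a single element $f$. Let $\sum_{i=0}^na_if^i=0$, with $a_i\in A$ not all in $\fp$. For $0\leq k\leq n+1$ put $b_k=\sum_{i=k}^n a_if^{i-k}$. Then $b_0=b_{n+1}=0$, and
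\[
f^kb_k=-\sum_{i<k}a_if^i,\qquad a_k=b_k-fb_{k+1}\quad(0\leq k\leq n).
\]
Every $v\in\cM(\cA)$ has $v(b_k)\leq1$. This follows from the definition of $b_k$ if $v(f)\leq1$, and from the first identity if $v(f)>1$. So all $b_k$ lie in $A$, and by the second identity so do all $fb_k$. Choose $k$ with $a_k\notin\fp$. Then $b_k\notin\fp$ or $fb_{k+1}\notin\fp$, and we take $s=b_k$ or $s=b_{k+1}$ accordingly.

Now use induction on $m$. Suppose that $s$ works for $f_1,\dots,f_{m-1}$ and that $t$ works for the single element $sf_m$. Then $ts,tsf_1,\dots,tsf_m\in A$. If $t\notin\fp$, one of $ts,tsf_1,\dots,tsf_{m-1}$ lies outside $\fp$. If $t\in\fp$, then $tsf_m\notin\fp$. So $ts$ works.

(3)$\Rightarrow$(1): The fibre is non-empty by Lemma~\ref{basic}(4). Let $v,w$ belong to it. By symmetry it suffices to show that $w(g)<w(f)$ implies $v(g)<v(f)$. After dividing $f$ and $g$ by a power of $\varpi$, we may assume $w(f)>1$. Choose $s$ for $f,g$ as in (3). Then $\max\{w(s),w(sf),w(sg)\}=1$, which forces $w(sg)<w(sf)=1$. Thus $sg\in\fp$ and $sf\notin\fp$. Hence $v(sg)<v(sf)$, and so $v(g)<v(f)$.
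\end{proof}

\section{The case of finitely many minimal primes}\label{sec:finite}

\begin{thm}\label{finite}
Let $(A,\varpi)$ be a pair with $A=\cA^\circ$ and $\Min_A(\varpi)$ finite. Then $\cA$ satisfies Berkovich's description if and only if $(\dagger)$ holds.
\end{thm}

\begin{proof}
Write $\Min_A(\varpi)=\{\fp_1,\dots,\fp_r\}$. By Proposition~\ref{boundaries} we can choose $v_i\in\cM(\cA)$ with centre $\fp_i$. Choose also $t_i\in A\setminus\fp_i$ lying in $\fp_j$ for all $j\neq i$. Thus $v_i(t_i)=1$, and $v_j(t_i)<1$ for $j\neq i$.

Assume $(\dagger)$. Given $f$ with $|f|\neq0$, take $g$ as in $(\dagger)$. By Lemma~\ref{basic}(1) and (2), some $i$ has
\[
1=v_i(fg)\leq v_i(f)\,|g|=v_i(f)/|f|.
\]
So $|f|=\max_iv_i(f)$ for all $f\in\cA$, which gives (B2).

For (B1), fix $i$ and $f\in\cA$. Put $h=t_i^kf$, with $k$ so large that $v_j(h)<1$ for all $j\neq i$.
\begin{itemize}
\item If $|h|\leq1$, then $f$ is a root of $t_i^kT-h\in A[T]\setminus\fp_i[T]$.
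\item If $|h|>1$, choose $g$ with $|gh|=|g||h|=1$. Then $g,gh\in A$ and $v_j(gh)<1$ for $j\neq i$, so $v_i(gh)=1$. Hence $f$ is a root of $gt_i^kT-gh\in A[T]\setminus\fp_i[T]$.
\end{itemize}
By Proposition~\ref{criterion}, the fibre over $\fp_i$ is a single point.

Conversely, assume Berkovich's description, so that $|\cdot|=\max_jv_j$. Let $|f|=v_i(f)\neq0$. To find $g$ we may rescale $f$ by a power of $\varpi$ and assume $|f|>1$. Proposition~\ref{criterion}(3) gives $s\in A$ with $v_i(sf)=1$. For large $k$, the element $g=t_i^ks$ has $|g|=v_i(s)=1/|f|$. Then $1=v_i(fg)\leq|fg|\leq|f||g|=1$.
\end{proof}

\begin{cor}\label{star}
If $A=\cA^\circ$, the set $\Min_A(\varpi)$ is finite and $(\ast)$ holds, then $\cA$ satisfies Berkovich's description in the strong sense.
\end{cor}

\begin{proof}
If $|f|^n=|c|$ for a multiplicative unit $c$, then $g=c^{-1}f^{n-1}$ has $|g|=1/|f|$ and $|fg|=1$.
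\end{proof}

\begin{cor}\label{discrete}
Let $(A,\varpi)$ be a pair. Suppose that $A=\{f\in\cA\mid v(f)\leq1\text{ for all }v\in S\}$ for a finite set $S\subseteq\cM(\cA)$ of valuations with values in $2^{\mathbb{Q}}\cup\{0\}$. Then $A=\cA^\circ$, and $\cA$ satisfies Berkovich's description in the strong sense.
\end{cor}

\begin{proof}
Lemma~\ref{basic}(3) gives $A=\cA^\circ$ and $|\cdot|=\max_{v\in S}v$. So $(\ast)$ holds with $c$ a power of $\varpi$. Moreover $\sqrt{\varpi A}=\bigcap_{v\in S}\spc(v)$, so $\Min_A(\varpi)$ is finite. Apply Corollary~\ref{star}.
\end{proof}

\begin{cor}\label{Krull}
Let $(A,\varpi)$ be a pair with $A$ integrally closed in $\cA$. Suppose that $A$ has an integral extension $D$ which is a finite product of Krull domains and in which $\varpi$ is a non-zero-divisor. Then $A=\cA^\circ$, and $\cA$ satisfies Berkovich's description in the strong sense.
\end{cor}

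\begin{proof}
Among the discrete valuations defining the factors of $D$, only finitely many have $v(\varpi)<1$. Normalize these by $v(\varpi)=\frac12$. An element of $D[\varpi^{-1}]$ lies in $D$ if and only if all of them are $\leq1$ on it. Since $D\cap\cA=A$, Corollary~\ref{discrete} applies to their restrictions to $\cA$.
\end{proof}

\section{Ascent along integral extensions}\label{sec:integral}

Throughout this section, $(A,\varpi)$ is a pair such that $A=\cA^\circ$ and $\cA$ is a normal domain. Then $A$ is a normal domain as well. We fix a torsion-free integral extension $A\subseteq B$. Thus $(B,\varpi)$ is a pair, and we have a continuous restriction map $\pi\colon\cM(\cB)\to\cM(\cA)$.

\begin{thm}\label{integral}
Suppose that $B$ is integrally closed in $\cB$. Then $B=\cB^\circ$ and $\Gamma(\cB)=\pi^{-1}(\Gamma(\cA))$. If $\cA$ satisfies Berkovich's description, then so does $\cB$, and likewise in the strong sense.
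\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{minpoly}
Every $f\in\cB$ is a root of a polynomial $P=T^n+a_1T^{n-1}+\dots+a_n\in\cA[T]$ such that
\[
\max_{w\in\pi^{-1}(v)}w(f)=\max_{1\leq i\leq n}v(a_i)^{1/i}\qquad\text{for all }v\in\cM(\cA).
\]
\end{lemma}

\begin{proof}
Let $K=\Frac(\cA)$. By torsion-freeness, $\cB$ embeds in the $K$-algebra $\cB\otimes_\cA K$. Let $P$ be the minimal polynomial of $f$ over $K$. It divides a monic polynomial in $\cA[T]$, so its coefficients are integral over $\cA$ and therefore lie in $\cA$. Division by $P$ shows that $\cA[f]\cong\cA[T]/(P)$.

Fix $v$ and let $\rho=\max_iv(a_i)^{1/i}$. If $w\in\pi^{-1}(v)$ had $w(f)>\rho$, the term $f^n$ would strictly dominate the other terms of $P(f)=0$. So $w(f)\leq\rho$.

To attain $\rho$, write $v=|\varphi(\cdot)|_\Omega$, where $\varphi\colon\cA\to\Omega$ is a homomorphism to an algebraically closed field with a nonarchimedean absolute value. Up to sign, the $\varphi(a_i)$ are the elementary symmetric functions of the roots of $\varphi(P)$. So some root $\alpha$ has $|\alpha|_\Omega\geq\rho$. Extend $\varphi$ to $\cA[f]$ by $f\mapsto\alpha$. A homomorphism to an algebraically closed field extends along any integral extension (\cite{AM}~Ch.~5, Exercise~2), so $\varphi$ extends further to $\cB$. The valuation $w=|\varphi(\cdot)|_\Omega$ is $\leq1$ on $B$ by integrality. Hence $w\in\pi^{-1}(v)$, and $w(f)\geq\rho$.
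\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Let $f\in\cB$ and take $P$ as in the lemma. Maximizing over $v$ gives $|f|=\max_i|a_i|^{1/i}$. If $|f|\leq1$, then all $a_i$ lie in $A$, and so $f\in B$. Thus $B=\cB^\circ$ by Lemma~\ref{basic}(2).

Torsion-free integral extensions of normal domains satisfy incomparability and going-down (\cite{CS}~Theorems~4 and~5). Hence a prime $\fq\ni\varpi$ of $B$ is minimal over $\varpi$ if and only if $\fq\cap A$ is. So $\Gamma(\cB)=\pi^{-1}(\Gamma(\cA))$, and this set is closed if $\Gamma(\cA)$ is.

Now assume (B1) and (B2) for $\cA$. By the lemma,
\[
\sup_{w\in\Gamma(\cB)}w(f)=\sup_{v\in\Gamma(\cA)}\max_iv(a_i)^{1/i}=\max_i|a_i|^{1/i}=|f|,
\]
which is (B2) for $\cB$. Let $\fq\in\Min_B(\varpi)$ and $\fp=\fq\cap A$. Proposition~\ref{criterion}(3), applied to $\fp$ and $a_1,\dots,a_n$, gives an $s$ with $sP\in A[T]\setminus\fp[T]$. So $f$ is a root of $sP\in B[T]\setminus\fq[T]$. As $f$ was arbitrary, Proposition~\ref{criterion} yields (B1) for $\cB$.
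\end{proof}

It remains to assemble the six cases.

\begin{proof}[Proof of Theorem~\ref{main}]
In every case $A=\cA^\circ$ is integrally closed in $\cA$. In cases (1) and (2), let $\overline{R}$ be the integral closure of $R$ in its total ring of fractions.

(1) We have $R\subseteq A\subseteq\overline{R}$. By Theorem~\ref{MN}, Corollary~\ref{Krull} applies with $D=\overline{R}$.

(2) By torsion-freeness, $\Frac(R)$ embeds in the total ring of fractions of $\cA$. Since $\cA$ is normal, $\overline{R}\subseteq\cA$, and hence $\overline{R}\subseteq A$. This extension is integral and torsion-free. By Theorem~\ref{MN} and Corollary~\ref{Krull}, the normal Tate domain $\overline{R}[\varpi^{-1}]$ has ring of power-bounded elements $\overline{R}$ and satisfies Berkovich's description in the strong sense. Apply Theorem~\ref{integral} to $\overline{R}\subseteq A$.

(3), (4), (5) These are special cases of Corollary~\ref{star}.

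(6) Since $\Min_{\cA'^\circ}(\varpi)$ is finite, $\cA'$ satisfies Berkovich's description in the strong sense. A flat extension of a domain is torsion-free, so Theorem~\ref{integral} applies to $\cA'^\circ\subseteq A$.
\end{proof}

\begin{rmk}
Completing a uniform Tate ring changes neither its adic and Berkovich spectra (see \cite{Huber}~Proposition~3.9) nor the ring $\cA^\circ/\varpi\cA^\circ$. By density it does not change the closed boundaries either. So the conclusions above pass to completions. For example, let $R^+$ be the absolute integral closure of a Noetherian domain $R$, and let $\varpi\in R$ be a non-zero non-unit. Theorem~\ref{integral} for $\overline{R}\subseteq R^+$ shows that $\widehat{R^+}[\varpi^{-1}]$ satisfies Berkovich's description in the strong sense, which is \cite{Dine}~Corollary~1.13.
\end{rmk}

\section{Rees valuations and weakly associated primes}\label{sec:complements}

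We finish by deducing the other theorems announced in \cite{Dine}.

Let $(R,\varpi)$ be a pair with $R$ Noetherian. Rees's theorem (\cite{SH}~Definition~10.1.1 and Theorem~10.2.2) provides a finite set $S$ of discrete rank one valuations with the following properties. Each is defined on $\Frac(R/\fr)$ for some minimal prime $\fr$ and is $\leq1$ on $R$. The integral closures of the ideals $\varpi^nR$ are given by
\begin{equation}\label{rees}
\overline{\varpi^nR}=\{\,a\in R\mid v(a)\leq v(\varpi^n)\text{ for all }v\in S\,\}\qquad(n\geq1),
\end{equation}
and no proper subset of $S$ has this property. These are the \emph{Rees valuations} of $\varpi R$. By minimality they satisfy $v(\varpi)<1$, and we normalize them by $v(\varpi)=\frac12$.

\begin{thm}[\cite{Dine}~Theorem~1.5]
The set $S$ is the Shilov boundary of $\cA=R[\varpi^{-1}]$.
\end{thm}

\begin{proof}
Let $A$ be the integral closure of $R$ in $\cA$. The pairs $(R,\varpi)$ and $(A,\varpi)$ have the same Berkovich spectrum, hence the same boundaries. An element $a\in R$ lies in $\overline{\varpi^nR}$ if and only if $a/\varpi^n\in A$. So \eqref{rees} says that $A=\{f\in\cA\mid v(f)\leq1\text{ for all }v\in S\}$. By Lemma~\ref{basic}(3), $S$ is a closed boundary. By Corollary~\ref{discrete}, the Shilov boundary exists, and it is therefore contained in $S$. Being a boundary, it also cuts out $A$ and so satisfies \eqref{rees}. By minimality it equals $S$.
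\end{proof}

A prime of $A$ is \emph{weakly associated} to $\varpi$ if it is minimal over $(\varpi A:_Aa)$ for some $a\in A$. Write $\widehat{A_\fp}$ for the $\varpi$-adic completion of $A_\fp$.

\begin{thm}[\cite{Dine}~Theorem~1.9]\label{wass}
Let $(A,\varpi)$ be a pair with $A=\cA^\circ$. If $\widehat{A_\fp}$ is a rank one valuation ring for every prime $\fp$ weakly associated to $\varpi$, then $\cA$ satisfies Berkovich's description. The converse holds when $\Min_A(\varpi)$ is finite, and then every weakly associated prime of $\varpi$ is minimal over $\varpi$.
\end{thm}

\begin{proof}
Let $\fp$ be weakly associated, and suppose that $V=\widehat{A_\fp}$ is a rank one valuation ring. Let $v_\fp\in\cM(\cA)$ be the induced valuation. The ring $A_\fp/\varpi A_\fp=V/\varpi V$ has only one prime, so $v_\fp\in\Gamma(\cA)$. A point of $\spc^{-1}(\fp)$ extends by continuity to a non-trivial valuation of $\Frac(V)=V[\varpi^{-1}]$ that is $\leq1$ on $V$. It therefore equals $v_\fp$. Since minimal primes of $\varpi$ are weakly associated, (B1) follows.

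Let $f\in\cA\setminus A$, and write $f=a/\varpi^n$ with $n\geq1$ and $a\in A\setminus\varpi A$. If $\fp$ is minimal over $(\varpi A:_Aa)$, then $a\notin\varpi A_\fp$, and so $v_\fp(f)>1$. Now (B2) follows from Lemma~\ref{basic}(3).

Conversely, assume Berkovich's description, with $\Gamma(\cA)=\{v_1,\dots,v_r\}$. Then
\[
(\varpi A:_Aa)=\{\,x\in A\mid v_i(xa)\leq\tfrac12\text{ for all }i\,\}.
\]
The radical of this ideal is the intersection of those $\spc(v_i)$ with $v_i(a)>\frac12$. So each weakly associated prime is $\fp=\spc(v)$ for some $v\in\Gamma(\cA)$, and in particular is minimal over $\varpi$.

Let $x,y\in A$ with $v(x)\leq v(y)\neq0$, and choose $n$ with $v(y/\varpi^n)>1$. Proposition~\ref{criterion}(3) gives an $s$ with $sx/\varpi^n\in A$ and $sy/\varpi^n\in A\setminus\fp$. Hence $y$ divides $x$ in $A_\fp$. It follows that $\bigcap_n\varpi^nA_\fp$ is the kernel of $v$ on $A_\fp$, and that the quotient by this ideal is the valuation ring of $v$. Its completion $\widehat{A_\fp}$ is again a valuation ring of rank one.
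\end{proof}

Finally, Corollary~\ref{star} and the last assertion of Theorem~\ref{wass} together give \cite{Dine}~Theorem~1.10: if $(\ast)$ holds and $\Min_A(\varpi)$ is finite, then all weakly associated primes of $\varpi$ are minimal over $\varpi$.

\end{document}
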